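\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sR}{\mathscr R}
\newcommand{\sF}{\mathscr F}
\newcommand{\sW}{\mathscr W}
\newcommand{\sC}{\mathscr C}
\newcommand{\sK}{\mathscr K}
\newcommand{\sH}{\mathscr H}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hq}{/\!\!/}
\newcommand{\sHom}{\mathscr H\!om}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
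\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Higher direct images and quotients]{Higher direct images of resolutions and quotients by holomorphic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32M05, 32S05, 14B05, 14L30}
\keywords{analytic Hilbert quotients, rational singularities, momentum maps, direct summands}

\begin{abstract}
Let a complex reductive group act holomorphically on an irreducible complex space $X$ with analytic Hilbert quotient $Y$, and let $f$ and $g$ be resolutions of $X$ and $Y$. We prove that every sheaf $R^qg_*\sO$ is a direct summand of the sheaf of invariants of $R^qf_*\sO$, and that the two coincide as soon as $X$ has rational singularities along one closed orbit. Hence the theorems of Boutot and Greb hold in each degree separately and admit a converse. For arbitrary direct summands in place of rings of invariants, we show that the degreewise statement is false in every degree $q\geq 2$. The main tool is a trace for non-proper maps built from a momentum map.
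\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Boutot's theorem \cite{Boutot}, a strengthening of the theorem of Hochster and Roberts \cite{HR}, says that rational singularities pass from a variety to its good quotient by a reductive group. Greb \cite{Greb} established the same for analytic Hilbert quotients of complex spaces, and refined the statement. To describe his results, write
\[
\sR^q_X:=R^qf_*\sO_{\widetilde X}
\]
for a resolution $f\colon\widetilde X\to X$. For normal $X$, \cite[Thm.~1.1]{Greb} says that the quotient inherits the vanishing of all $\sR^q$ with $q\geq1$, and also the vanishing of $\sR^1$. For algebraic varieties it inherits the vanishing of $\sR^1,\dots,\sR^q$, by \cite[Thm.~4.3]{Greb}; see also \cite{Greb1}. In each case a conclusion in degree $q$ requires vanishing in all degrees from $1$ to $q$.

In this note we remove the vanishing assumptions and compute the sheaves $\sR^q$ of the quotient. A $G$-space is called \emph{$G$-irreducible} if $G$ permutes its irreducible components transitively. A normal $G$-space is a disjoint union of $G$-irreducible ones.

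\begin{thm}\label{thm:main}
Let $G$ be a complex reductive Lie group, and let $X$ be a $G$-irreducible holomorphic $G$-space with analytic Hilbert quotient $\pi\colon X\to Y=X\hq G$. Consider the pull-back maps
\[
\pi^*_q\colon\ \sR^q_Y\longrightarrow\bigl(\pi_*\sR^q_X\bigr)^G,\qquad q\geq0.
\]
\begin{enumerate}
\item Every $\pi_q^*$ is injective and has an $\sO_Y$-linear left inverse.
\item If $\pi^*_j$ is an isomorphism for all $j<q$, then $\coker\pi^*_q$ is torsion-free. In particular, if $\pi_0^*,\dots,\pi_q^*$ are surjective at one point of $Y$, they are isomorphisms.
\item If $X$ has rational singularities along at least one closed orbit, then $\pi_q^*$ is an isomorphism for every $q$.
\end{enumerate}
\end{thm}

The space $X$ need not be normal or K\"ahler. The left inverses in (1) are defined on all of $Y$ and come from a splitting in the derived category. The hypothesis of (3) holds, for instance, if the general orbit is closed. It cannot be omitted (Example~\ref{ex:cone}), but it always holds for the smallest analytic subset $X_{\mathrm{cl}}\subset X$ that contains all closed orbits. This gives the following consequences.

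\begin{cor}\label{cor:main}
Let $X$ be a holomorphic $G$-space with analytic Hilbert quotient $\pi\colon X\to Y$.
\begin{enumerate}
\item For each $q$ we have $\supp\sR^q_Y\subset\pi(\supp\sR^q_X)$. In particular, $\sR^q_X=0$ implies $\sR^q_Y=0$.
\item Suppose that $X$ is normal and $G$-irreducible, and has rational singularities along some closed orbit. Then $Y$ has rational singularities if and only if $(\pi_*\sR^q_X)^G=0$ for all $q\geq1$.
\item If $X$ is $G$-irreducible, then $\sR^q_Y\cong\bigl(\pi_*\sR^q_{X_{\mathrm{cl}}}\bigr)^G$ for all $q$.
\end{enumerate}
\end{cor}

Quotients of normal spaces are normal, so part (1) contains \cite[Thm.~1.1]{Greb}. The result on compact groups, \cite[Thm.~1.2]{Greb}, improves in the same way.

\begin{thm}\label{thm:K}
Let a compact Lie group $K$ act by holomorphic transformations on a complex space $X$, with analytic Hilbert quotient $\pi\colon X\to X\hq K$. Then $\supp\sR^q_{X\hq K}\subset\pi(\supp\sR^q_X)$ for each $q$.
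\end{thm}

There is also a version for good quotients of algebraic varieties, see Corollary~\ref{cor:alg}. In the algebraic category Boutot proved more: his theorem applies to every subring $A\subset B$ that is a direct summand of $B$ as an $A$-module. One would like to have the degreewise statement in this generality. In degree one there is no difficulty, since the argument of \cite{Greb1} needs the group only to produce such a splitting. In all higher degrees the statement is false.

\begin{thm}\label{thm:counter}
For every $q\geq2$ there are normal finitely generated $\C$-domains $A\subset B$ such that $A$ is a direct summand of the $A$-module $B$, and
\[
\sR^j_{\Spec B}=0\quad\text{for all }j\geq2,\qquad\text{but}\qquad\sR^q_{\Spec A}\neq0 .
\]
\end{thm}

So a proof of Theorem~\ref{thm:main} has to use more of the group action than averaging. We use the momentum map $\mu$. For a proper map with K\"ahler source and $e$-dimensional general fibre, fibre integration against $\omega^e$ gives a left inverse of the pull-back in cohomology, up to a constant; see Wells \cite{Wells}. Our maps are not proper, but on $(0,q)$-forms one may insert a cut-off function $\chi(\mu)$ without losing compatibility with $\dbar$. Volume forms of this kind go back to Duistermaat and Heckman \cite{DH} and are familiar from the theory of K\"ahler--Ricci solitons \cite{BWN}. The resulting trace proves part (1). It also shows that invariant cohomology extends uniquely to a relative compactification (Theorem~\ref{thm:ext}). This reduces parts (2) and (3) to the torsion-freeness theorem of Koll\'ar \cite{Kollar} and Takegoshi \cite{Takegoshi}.

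Apart from \cite{Greb}, the closest earlier work is that of Teleman \cite[\S\S2, 3, 5]{Teleman}. For algebraic actions he compares the invariant cohomology of $\sO$ with the cohomology of a GIT quotient, also in a relative setting, and deduces Boutot's theorem. Theorem~\ref{thm:ext} is an analytic relative of his results, and his method combined with \cite{Kollar} should give another route to Corollary~\ref{cor:alg}. Our proofs use neither his results nor the stratification on which they rest. Boutot's theorem has also been extended in other directions: to Noetherian $\mathbb Q$-algebras \cite{Murayama}, to klt and Du Bois singularities \cite{BGLM,Zhuang,GM}, and to equivariant Hodge modules with rational singularities on smooth affine varieties with a stable point \cite{AH}. These results assume that the object upstairs has mild singularities everywhere.

\section{Setup and notation}

Complex spaces are reduced and have countable topology, and analytic subsets are closed. We write $G=K^\C$ for a complex reductive group with maximal compact subgroup $K$. A coherent sheaf is \emph{torsion-free} if no non-zero local section has nowhere dense support.

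\subsection{Resolutions}

A \emph{resolution} is a proper modification whose source is a manifold. If $p\colon M'\to M$ is a proper modification of manifolds, then $Rp_*\sO_{M'}=\sO_M$, see \cite[\S2]{Ueno}. Hence the coherent sheaves $\sR^q_X$ do not depend on the resolution. The space $X$ has \emph{rational singularities} at $x$ if $\sR^0_{X,x}=\sO_{X,x}$ and $\sR^q_{X,x}=0$ for $q\geq1$.

We use the functorial resolution of \cite{BM,Wlodarczyk}. It is an isomorphism over the smooth locus, it is projective over relatively compact open sets, and holomorphic group actions lift to it. In particular, if $X$ is a holomorphic $G$-space, the $\sR^q_X$ are coherent $G$-sheaves.

\subsection{Analytic Hilbert quotients}

An \emph{analytic Hilbert quotient} of a holomorphic $G$-space $X$ is an invariant, surjective, locally Stein holomorphic map $\pi\colon X\to Y$ with $(\pi_*\sO_X)^G=\sO_Y$. For a finite-dimensional $G$-module $V$, let $p_V\colon V\to\C^N$ be given by homogeneous generators of positive degree of $\C[V]^G$. We need the following facts. For (Q1)--(Q3) see \cite{Snow,Heinzner,HMP}, for (Q4) see \cite{MRoberts}, and for (Q5) see \cite[Prop.~6.8]{Schwarz}.

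\begin{itemize}
\item[(Q1)] Preimages under $\pi$ of Stein open sets are Stein. Every fibre of $\pi$ contains exactly one closed orbit, and this orbit is an analytic subset.
\item[(Q2)] If $A,A'\subset X$ are invariant analytic subsets, then $\pi(A)$ is analytic, $A\to\pi(A)$ is an analytic Hilbert quotient, and $\pi(A\cap A')=\pi(A)\cap\pi(A')$.
\item[(Q3)] After shrinking $Y$ around a given point, there are a $G$-module $V$ and a ball $\Delta\subset\C^N$ such that $X$ is an invariant analytic subset of $p_V^{-1}(\Delta)$, $Y$ is an analytic subset of $\Delta$, and $\pi=p_V|_X$. In particular, $X$ is embedded as a closed subspace of $Y\times V$.
\item[(Q4)] If $\sF$ is a coherent $G$-sheaf on $X$, then $(\pi_*\sF)^G$ is coherent.
\item[(Q5)] Every equivariant holomorphic map from $p_V^{-1}(\Delta)$ to a $G$-module is a finite sum $\sum(u_j\circ p_V)P_j$, with $u_j\in\sO(\Delta)$ and equivariant polynomial maps $P_j$.
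\end{itemize}

\subsection{The pull-back maps}\label{sect:pullback}

Let $X$ be $G$-irreducible. Then $X$ is pure-dimensional, $Y$ is irreducible, and proper invariant analytic subsets of $X$ are nowhere dense. Let $g\colon Z\to Y$ be the functorial resolution. Let $X'\subset X\times_YZ$ be the closure of the part lying over the smooth locus of $Y$, and let $M\to X'$ be the functorial resolution. We obtain holomorphic maps
\begin{equation}\label{eq:square}
f\colon M\to X,\qquad h\colon M\to Z,\qquad \pi\circ f=g\circ h.
\end{equation}
Here $f$ is an equivariant resolution of $X$. The map $h$ is invariant, and by Sard's theorem it is a submersion on a dense open set. For $U\subset Y$ open and Stein, (Q1) gives
\[
\sR^q_Y(U)=H^q\bigl(g^{-1}(U),\sO_Z\bigr),\qquad(\pi_*\sR^q_X)^G(U)=H^q\bigl((gh)^{-1}(U),\sO_M\bigr)^G .
\]
We define $\pi^*_q$ as pull-back by $h$.

\begin{ex}\label{ex:cone}
Let $X\subset\C^3$ be the cone over a smooth cubic curve $D$, with $G=\C^*$ acting by scalars. The vertex is the only closed orbit, and $Y$ is a point. Thus $\sR^1_Y=0$, whereas $(\pi_*\sR^1_X)^G=H^1(D,\sO_D)=\C$.
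\end{ex}

\subsection{Quotients by compact groups}\label{sect:K}

For a real-analytic action of $K$ by holomorphic transformations, an analytic Hilbert quotient is a map that is, locally on the target, the quotient of a Stein $K$-space by the equivalence relation defined by its invariant holomorphic functions; see \cite[\S2.3]{Greb}. By Heinzner's theorem \cite{Heinzner}, a Stein $K$-space $X$ is a $K$-invariant open subset of a holomorphic Stein $K^\C$-space $X^\C$ such that $K^\C\cdot X=X^\C$ and such that the inclusion induces an isomorphism $X\hq K\cong X^\C\hq K^\C$.

\section{Traces and extension of invariant cohomology}

In this section we construct the trace and show that it is invariant under suitable deformations. We then apply it to the graph of the group action.

\subsection{The trace of a Hamiltonian pair}

Let $h\colon M\to Z$ be any holomorphic map of pure-dimensional complex manifolds, with $n=\dim Z$ and $e=\dim M-n\geq0$. Let $\fp$ be a Euclidean vector space, identified with $\mathbb R^m$ by an orthonormal basis.

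A \emph{Hamiltonian pair} for $h$ consists of a smooth closed real $(1,1)$-form $\omega$ on $M$ and a smooth map $\mu=(\mu^1,\dots,\mu^m)\colon M\to\fp$ with the following property: on a dense open subset of $M$ there are vector fields $v_1,\dots,v_m$ of type $(1,0)$ such that
\begin{equation}\label{eq:ham}
dh(v_j)=0,\qquad\iota_{v_j}\omega=i\,\dbar\mu^j .
\end{equation}
No positivity is required. We denote the sheaves of smooth $(0,q)$-forms and of $(0,q)$-currents by $\mathscr A^{0,q}$ and $\mathscr D^{0,q}$. Both give fine resolutions of the structure sheaf.

\begin{prop}[Trace]\label{prop:trace}
Let $(\omega,\mu)$ be a Hamiltonian pair, and let $\chi$ be a smooth real function on $\fp$ with compact support. Assume that $h$ is proper on $\mu^{-1}(\supp\chi)$. Then
\[
\tau\colon h_*\mathscr A_M^{0,\bullet}\to\mathscr D_Z^{0,\bullet},\qquad\tau(\alpha)=h_*\bigl(\chi(\mu)\,\omega^e\wedge\alpha\bigr)
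\]
is a morphism of complexes of $\sO_Z$-modules. The distribution $\tau(1)$ is a locally constant function, and $\tau(h^*\beta)=\tau(1)\beta$ for every smooth $(0,q)$-form $\beta$.
\end{prop}

\begin{proof}
For forms on $M$, write $\eta\equiv\eta'$ if $(\eta-\eta')\wedge h^*\theta=0$ for every local $(n,0)$-form $\theta$ on $Z$. The form $\omega^{e+1}\wedge h^*\theta$ has holomorphic degree $\dim M+1$, so it is zero. Contracting it with $v_j$ and using \eqref{eq:ham}, we find
\[
\dbar\mu^j\wedge\omega^e\equiv0 .
\]
This holds on a dense set, hence everywhere. Therefore $T=\chi(\mu)\omega^e$ satisfies $\dbar T\equiv0$.

The map $h$ is proper on the support of $T$. So $\tau$ is defined, and
\[
\dbar\tau(\alpha)=h_*(\dbar T\wedge\alpha)+\tau(\dbar\alpha).
\]
The first term on the right is a current of type $(0,q+1)$. It is tested against forms of holomorphic degree $n$, and therefore vanishes. In particular, the real distribution $\tau(1)$ is $\dbar$-closed, hence locally constant. The remaining assertions follow from the projection formula.
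\end{proof}

\begin{prop}[Homotopy invariance]\label{prop:homotopy}
Let $e\geq1$, and let $(\omega_0,\mu_0)$ and $(\omega_1,\mu_1)$ be Hamiltonian pairs with the same vector fields $v_j$. Suppose that there is a smooth real function $\rho$ on $M$ with
\[
\omega_1-\omega_0=i\partial\dbar\rho,\qquad\mu_1^j-\mu_0^j=v_j\rho .
\]
Put $(\omega_s,\mu_s)=(1-s)(\omega_0,\mu_0)+s(\omega_1,\mu_1)$. Assume that the set
\[
\{(s,x)\in[0,1]\times M\mid\mu_s(x)\in\supp\chi\}
\]
is proper over $Z$, and let $\tau_s$ be the trace of $(\omega_s,\mu_s)$. Then $\tau_1(\alpha)-\tau_0(\alpha)$ is $\dbar$-exact for every $\dbar$-closed smooth $(0,q)$-form $\alpha$ on $M$. In particular, $\tau_1(1)=\tau_0(1)$.
\end{prop}

\begin{proof}
With $\theta$ as above, we have $\partial\rho\wedge\omega_s^e\wedge h^*\theta=0$ for reasons of degree. Contraction with $v_j$ gives
\[
(\mu_1^j-\mu_0^j)\,\omega_s^e\equiv e\,\partial\rho\wedge i\dbar\mu_s^j\wedge\omega_s^{e-1}.
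\]
Put $S_s=-ie\,\chi(\mu_s)\,\partial\rho\wedge\omega_s^{e-1}$, and let $\chi_j$ be the partial derivatives of $\chi$. Then
\begin{align*}
\dbar S_s&=e\sum_j\chi_j(\mu_s)\,\partial\rho\wedge i\dbar\mu_s^j\wedge\omega_s^{e-1}+e\,\chi(\mu_s)\,i\partial\dbar\rho\wedge\omega_s^{e-1}\\
&\equiv\frac{d}{ds}\bigl(\chi(\mu_s)\,\omega_s^e\bigr).
\end{align*}
The support of $S=\int_0^1S_s\,ds$ is proper over $Z$. It follows that $\tau_1(\alpha)-\tau_0(\alpha)=\dbar h_*(S\wedge\alpha)$.
\end{proof}

\subsection{Momentum maps of representations}

From now on $\fp=i\Lie(K)$, with a $K$-invariant scalar product. For $\xi\in\fp$ and a $\fp$-valued map $\mu$, write $\mu^\xi=(\mu,\xi)$. On a holomorphic $G$-manifold, let $v_\xi$ be the holomorphic vector field generating the action of $\exp(t\xi)$, $t\in\C$. If $\rho$ is a smooth $K$-invariant real function, then $v_\xi\rho$ is real and
\begin{equation}\label{eq:potential}
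\iota_{v_\xi}(i\partial\dbar\rho)=i\,\dbar(v_\xi\rho).
\end{equation}
We give each $G$-module $V$ a $K$-invariant Hermitian product. For $\rho=\|\cdot\|^2$, the functions $v_\xi\rho$ are the components of the $K$-equivariant map
\[
\mu_V\colon V\to\fp,\qquad\mu_V^\xi(v)=\langle\xi v,v\rangle .
\]
For real $t$, the function $t\mapsto\mu_V^\xi(\exp(t\xi)v)$ is non-decreasing, being half the derivative of the convex function $\|\exp(t\xi)v\|^2$. The next lemma is well known, cf.\ \cite{KN,HH}.

\begin{lemma}\label{lem:proper}
The map $(p_V,\mu_V)\colon V\to\C^N\times\fp$ is proper.
\end{lemma}

\begin{proof}
Its components are homogeneous of positive degree under positive real scalars. So it suffices to see that $0$ is their only common zero. If $\mu_V(v)=0$, then convexity and $G=K\exp(\fp)$ show that $v$ has minimal norm in its orbit. If also $p_V(v)=0$, then $0$ lies in the closure of this orbit, and hence $v=0$.
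\end{proof}

\subsection{Extension to a relative compactification}

We will need the following result only for the general linear group.

\begin{thm}[Extension of invariant cohomology]\label{thm:ext}
Let $G=\GL_r(\C)$, let $V$ be a $G$-module, and let $Y$ be a Stein space with trivial action. Let $\overline X\subset Y\times\PP(V\oplus\C)$ be a pure-dimensional invariant analytic subset. Assume that $X=\overline X\cap(Y\times V)$ is dense in $\overline X$ and that $X\to Y$ is an analytic Hilbert quotient. Let $\overline M\to\overline X$ be an equivariant resolution, and let $M$ be the preimage of $X$. Then restriction gives isomorphisms
\[
H^q(\overline M,\sO_{\overline M})\xrightarrow{\ \cong\ }H^q(M,\sO_M)^G\qquad\text{for all }q\geq0.
\]
\end{thm}

\begin{proof}
We construct the inverse map. Let $\phi\colon M\to V$ be the natural map, and put $\mu_M=\mu_V\circ\phi$. The map $p_V\circ\phi$ factors through $Y$, so Lemma~\ref{lem:proper} shows that
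\begin{equation}\label{eq:Mproper}
\text{for every }R,\text{ the set }\{|\mu_M|\leq R\}\subset M\text{ is proper over }Y.
\end{equation}

\emph{Step 1: the graph of the action.}
Let $\overline G=\PP(\C^{r\times r}\oplus\C)\supset G$. The closure of the graph of the action $G\times\overline M\to\overline M$ in $\overline G\times(\overline M\times_Y\overline M)$ is analytic. To see this, note that the action on $\PP(V\oplus\C)$ is algebraic, and pull back the Zariski closure of its graph to $\overline G\times(\overline M\times_Y\overline M)$. The resulting analytic set agrees with our graph over a dense Zariski open subset of $\overline G\times\overline M$. The closure in question is therefore a union of its irreducible components.

Let $\overline W$ be the functorial resolution of this closure. It contains $G\times\overline M$ as a dense open subset, and there are holomorphic maps
\[
\kappa\colon\overline W\to\overline G,\qquad a,b\colon\overline W\to\overline M
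\]
that extend $\kappa(\gamma,x)=\gamma$, $a(\gamma,x)=\gamma x$ and $b(\gamma,x)=x$. The maps $a$ and $b$ are proper and induce the same map to $Y$. The map $(\kappa,b)\colon\overline W\to\overline G\times\overline M$ is a proper modification and an isomorphism over $G\times\overline M$. Put $W=a^{-1}(M)$. It contains $G\times M$ as a dense open subset.

\emph{Step 2: a family of Hamiltonian pairs for $b\colon W\to\overline M$.}
Take $K=U(r)$, so that $\fp$ is the space of Hermitian matrices with the trace form. The expressions
\[
\omega_G=i\partial\dbar\log(1+\tr\gamma\gamma^*),\qquad\mu_G(\gamma)=\frac{\gamma\gamma^*}{1+\tr\gamma\gamma^*}-\frac{1}{r+1}\,\mathrm{Id}
\]
extend smoothly from $G$ to $\overline G$, and $\omega_G$ is the Fubini--Study form. On $W$, put $\rho=\|\phi\circ a\|^2$ and
\[
\omega_s=\kappa^*\omega_G+s\,i\partial\dbar\rho,\qquad\mu_s=\mu_G\circ\kappa+s\,\mu_M\circ a\qquad(0\leq s\leq1).
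\]
Let $G$ act on $G\times M$ by left multiplication on the first factor. Then $b$ is invariant, while $\kappa$ and $a$ are equivariant. By \eqref{eq:potential}, each $(\omega_s,\mu_s)$ is a Hamiltonian pair for $b$ with the vector fields $v_\xi$ of this action, and $\mu_1^\xi-\mu_0^\xi=v_\xi\rho$.

\emph{Step 3: properness.}
By \eqref{eq:Mproper}, the boundedness of $\mu_G$ and the properness of $a$, the following holds.
\begin{itemize}
\item[$(*)$] Let $s_0>0$ and $R>0$, and let $C\subset\overline M$ be compact. Then the points $w\in W$ with $b(w)\in C$ and $|\mu_s(w)|\leq R$ for some $s\in[s_0,1]$ lie in a compact subset of $W$.
\end{itemize}
To treat small $s$, write $\gamma\in G$ as $\exp(t\xi)k$ with $k\in K$, $\xi\in\fp$, $|\xi|=1$ and $t\geq0$. The number $\mu_G^\xi(\exp(t\xi)k)$ does not depend on $k$ and vanishes for $t=0$. It is strictly increasing in $t$, because $\log(1+\tr\exp(2t\xi))$ is strictly convex. Hence there is an $\varepsilon>0$ such that it is at least $3\varepsilon$ whenever $t\geq1$. Moreover, for $x\in M$,
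\[
\mu_M^\xi(\exp(t\xi)kx)\geq\mu_M^\xi(kx)\geq-|\mu_M(x)| .
\]
Let $G_0\subset G$ be the compact set given by $t\leq1$. We obtain
\begin{equation}\label{eq:estimate}
|\mu_s(w)|\geq3\varepsilon-s\,|\mu_M(b(w))|\qquad\text{if }w\in W,\ b(w)\in M,\ \kappa(w)\notin G_0,
\end{equation}
first for $w\in G\times M$ and then in general by continuity.

Fix a smooth function $\chi\geq0$ on $\fp$ with $\chi(0)>0$ and with support in the ball of radius $\varepsilon$. By $(*)$, the trace $\tau_1$ of $(\omega_1,\mu_1)$ is defined for $b\colon W\to\overline M$.

Now let $C$ be a compact subset of $M$, and choose $s_0\in(0,1]$ with $s_0|\mu_M|\leq\varepsilon$ on $C$. If $s\leq s_0$, $b(w)\in C$ and $|\mu_s(w)|\leq\varepsilon$, then \eqref{eq:estimate} forces $w\in G_0\times C$. Together with $(*)$, this shows that Proposition~\ref{prop:homotopy} applies to $b\colon W\cap b^{-1}(M)\to M$.

\emph{Step 4: surjectivity.}
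The form $\nu=\chi(\mu_G)\,\omega_G^{r^2}$ is a non-negative measure with compact support in $G$ and total mass $c>0$. For a smooth $(0,q)$-form $\alpha$ on $M$ we have
\[
\tau_0(a^*\alpha)=\int_G\gamma^*\alpha\ d\nu(\gamma).
\]
In particular, $\tau_1(1)=\tau_0(1)=c$ on $M$. As $M$ is dense, $\tau_1(1)=c$ on $\overline M$. Define
\[
\mathcal E\colon H^q(M,\sO_M)\to H^q(\overline M,\sO_{\overline M}),\qquad\mathcal E[\alpha]=c^{-1}[\tau_1(a^*\alpha)].
\]
By Proposition~\ref{prop:homotopy}, the restriction of $\mathcal E[\alpha]$ to $M$ is the class of $c^{-1}\int_G\gamma^*\alpha\,d\nu(\gamma)$.

Suppose that $[\alpha]$ is invariant, so that all the forms $\gamma^*\alpha-\alpha$ are exact. The manifold $M$ is proper over the Stein space $X$, hence holomorphically convex. Its coherent cohomology is therefore Hausdorff \cite{Prill}; that is, the exact forms are a closed subspace in the $C^\infty$-topology. Thus $\int_G(\gamma^*\alpha-\alpha)\,d\nu(\gamma)$ is exact, and $\mathcal E[\alpha]|_M=[\alpha]$.

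\emph{Step 5: invariance and injectivity.}
Since $\overline W$ is a modification of $\PP^{r^2}\times\overline M$, the map $b^*\colon H^q(\overline M,\sO_{\overline M})\to H^q(\overline W,\sO_{\overline W})$ is bijective. For $\eta\in H^q(\overline M,\sO_{\overline M})$, write $a^*\eta=b^*\eta'$. Restriction to $\{\gamma\}\times\overline M$ gives $\gamma^*\eta=\eta'$ for every $\gamma\in G$. So $\eta'=\eta$, and $\eta$ is invariant. Finally, Proposition~\ref{prop:trace} gives
\[
\mathcal E(\eta|_M)=c^{-1}\tau_1\bigl((a^*\eta)|_W\bigr)=c^{-1}\tau_1\bigl((b^*\eta)|_W\bigr)=\eta .\qedhere
\]
\end{proof}

\section{Proof of the main results}

\subsection{Splitting the pull-back}

We use the notation of Section~\ref{sect:pullback}.

\begin{prop}\label{prop:split}
The morphism $\sO_Z\to Rh_*\sO_M$ has a left inverse in the derived category of $\sO_Z$-modules.
\end{prop}

\begin{proof}
By (Q3) there are a locally finite open covering $\{U_k\}$ of $Y$ and equivariant holomorphic maps $\phi_k\colon\pi^{-1}(U_k)\to V_k$ to $G$-modules such that each $(\pi,\phi_k)$ is a closed embedding into $U_k\times V_k$. We may choose these together with smooth real functions $\lambda_k$ that have compact support in $U_k$ and no common zero on $Y$. Regard the $\lambda_k$ as invariant functions on $X$, and put
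\[
\rho=\sum_k\lambda_k^2\,\|\phi_k\|^2,\qquad\mu_X=\sum_k\lambda_k^2\;\mu_{V_k}\circ\phi_k .
\]

We claim that $(\pi,\mu_X)\colon X\to Y\times\fp$ is proper. Over a compact set $C\subset Y$ only finitely many indices occur. Let $V$ be the sum of the corresponding $V_k$, and let $\psi=(\lambda_k\phi_k)_k\colon\pi^{-1}(C)\to V$. Then $\rho=\|\psi\|^2$ and $\mu_X=\mu_V\circ\psi$ on $\pi^{-1}(C)$. If $P\in\C[V]^G$ is multihomogeneous of degree $(d_k)\neq0$, then $P\circ\psi$ is the product of $\prod\lambda_k^{d_k}$ and a holomorphic function on $\bigcap_{d_k>0}U_k$. So it is bounded. By Lemma~\ref{lem:proper}, $\rho$ is bounded on $\pi^{-1}(C)\cap\{|\mu_X|\leq R\}$. Near any point of $C$, some $\lambda_k^2$ has a positive lower bound, and so $\phi_k$ is bounded on the corresponding part of this set. This proves the claim.

On $M$, put $\omega=i\partial\dbar(\rho\circ f)$ and $\mu=\mu_X\circ f$. By \eqref{eq:potential} this is a Hamiltonian pair for $h$. By the claim, $h$ is proper on the preimage under $\mu$ of any compact set.

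The functions $\lambda_k$ are constant on the fibres of $h$. Hence, where $h$ is a submersion, the restriction of $\omega$ to a fibre equals that of $\sum\lambda_k^2\,i\partial\dbar\|\phi_k\circ f\|^2$. It is semipositive, and it is positive where $f$ is a local isomorphism. Choose a point $x$ at which $h$ is a submersion and $f$ is a local isomorphism, and choose $\chi\geq0$ with compact support and $\chi(\mu(x))>0$.

Let $\beta$ be a non-negative $(n,n)$-form on $Z$ with compact support that is positive at $h(x)$. Then $\chi(\mu)\omega^e\wedge h^*\beta$ is non-negative on $M$ and positive at $x$. As $Z$ is connected, the function $\tau(1)$ of Proposition~\ref{prop:trace} is a positive constant $c$. The complexes $h_*\mathscr A_M^{0,\bullet}$ and $\mathscr D_Z^{0,\bullet}$ represent $Rh_*\sO_M$ and $\sO_Z$. Hence $c^{-1}\tau$ is the required left inverse.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

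In order to apply Theorem~\ref{thm:ext}, we need a relative compactification of $X$.

\begin{lemma}\label{lem:closure}
In the situation of \textup{(Q3)}, the closure $\overline X$ of $X$ in $Y\times\PP(V\oplus\C)$ is analytic.
\end{lemma}

\begin{proof}
The ideal of $X$ is a closed invariant subspace of the Fr\'echet space $\sO(p_V^{-1}(\Delta))$. By the Peter--Weyl theorem, the $K$-finite functions are dense in this ideal. As $p_V^{-1}(\Delta)$ is Stein, they cut out $X$. By (Q5), each of them has the form $\sum(u_j\circ p_V)P_j$ with $u_j\in\sO(\Delta)$ and $P_j\in\C[V]$.

Thus $X\subset\Delta\times V$ is defined by the equations $z=p_V(v)$ and $\sum u_j(z)P_j(v)=0$, all of which are polynomial in $v$. Their homogenisations define an analytic subset of $\Delta\times\PP(V\oplus\C)$. The set $\overline X$ is the union of those of its irreducible components that do not lie at infinity.
\end{proof}

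\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Apply $Rg_*$ to Proposition~\ref{prop:split} and take cohomology sheaves. By \eqref{eq:square} and (Q1), we obtain a left inverse of $\sR^q_Y\to R^q(\pi f)_*\sO_M=\pi_*\sR^q_X$. Its restriction to the invariants is a left inverse of $\pi_q^*$.

(2) We first reduce to $G=\GL_r(\C)$. Embed $G$ in $G_1=\GL_r(\C)$, and put $X_1=G_1\times_GX$. This space is irreducible, it has the analytic Hilbert quotient $\pi_1\colon X_1\to Y$, and it is resolved by $G_1\times_GM$. Over small open sets $D\subset G_1/G$, this resolution is $\mathrm{id}_D\times f$. By flat base change, $\sR^q_{X_1}$ is the $G_1$-sheaf induced from $\sR^q_X$. Restriction to $X$ therefore identifies $(\pi_{1*}\sR^q_{X_1})^{G_1}$ with $(\pi_*\sR^q_X)^G$, compatibly with pull-back from $Z$. So we may assume that $G=\GL_r(\C)$.

The assertion on $\coker\pi^*_q$ is local on $Y$, and we shrink $Y$ so that (Q3) holds. This may destroy irreducibility, but the spaces remain pure-dimensional, $h$ remains a submersion on a dense set, and we keep the left inverse of Proposition~\ref{prop:split}.

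Apply the construction of Section~\ref{sect:pullback} to the space $\overline X$ of Lemma~\ref{lem:closure}. This gives an equivariant resolution $\overline M\to\overline X$ extending $f$, and a proper map $\bar h\colon\overline M\to Z$ extending $h$. The map $\bar h$ is projective locally over $Z$. The morphism $\sO_Z\to Rh_*\sO_M$ factors through $R\bar h_*\sO_{\overline M}$, so
\[
R\bar h_*\sO_{\overline M}\cong\sO_Z\oplus\sC
\]
for a complex $\sC$ with bounded coherent cohomology in non-negative degrees. Theorem~\ref{thm:ext}, applied over the Stein open subsets of $Y$, identifies $(\pi_*\sR^j_X)^G$ with $R^j(g\bar h)_*\sO_{\overline M}$. Hence
\begin{equation}\label{eq:coker}
\coker\pi_j^*\cong R^jg_*\sC\qquad\text{for all }j.
\end{equation}

Let $\Omega^{\mathrm{top}}$ denote the canonical sheaf of a manifold. By relative duality \cite{RRV}, the complex $\sK=R\sHom(\sC,\Omega_Z^{\mathrm{top}})$ is a direct summand of $R\bar h_*\Omega^{\mathrm{top}}_{\overline M}[e]$. Takegoshi's theorem \cite{Takegoshi} states that for a proper surjective map from a connected K\"ahler manifold to a connected manifold, all higher direct images of the canonical sheaf are torsion-free. It applies to each component of the preimage under $\bar h$ of a small connected open subset of $Z$. So all cohomology sheaves of $\sK$ are torsion-free.

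If $\sK=0$, then $\sC=0$ and we are done. Otherwise, let $m$ be the smallest integer with $\sH^{-m}(\sK)\neq0$. From $\sC\cong R\sHom(\sK,\Omega^{\mathrm{top}}_Z)$ we get
\[
\sH^j(\sC)=0\quad\text{for }j<m,\qquad\sH^m(\sC)=\sHom\bigl(\sH^{-m}(\sK),\Omega^{\mathrm{top}}_Z\bigr).
\]
The last sheaf is torsion-free and non-zero; in particular $m\geq0$. By \eqref{eq:coker}, $\coker\pi_j^*=0$ for $j<m$, while $\coker\pi_m^*=g_*\sH^m(\sC)$ is torsion-free and non-zero. The hypothesis of (2) now forces $q\leq m$. Hence $\coker\pi^*_q$ is torsion-free.

We return to the original irreducible space $Y$. The cokernels are coherent by (Q4), and a torsion-free coherent sheaf on $Y$ with one zero stalk is zero. The second assertion of (2) follows by induction on the degree.

(3) The set $N\subset X$ of points at which $X$ does not have rational singularities is invariant and analytic. By assumption it is disjoint from some closed orbit, so $\pi(N)\neq Y$ by (Q2). Over $Y\setminus\pi(N)$ we have $(\pi_*\sR^0_X)^G=\sO_Y$, and $(\pi_*\sR^q_X)^G=0$ for $q\geq1$. All the maps $\pi_q^*$ are surjective there, and (2) applies.
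\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The space $X$ is a countable union of $G$-irreducible components $X_k$, and the sets $\pi(X_k)$ are irreducible and analytic. So each irreducible component of $Y$ equals some $\pi(X_k)$. The sheaf $\sR^q$ of a space is the direct sum of the sheaves $\sR^q$ of its components. It remains to apply Theorem~\ref{thm:main}(1) to the quotients $X_k\to\pi(X_k)$.

(2) This follows from Theorem~\ref{thm:main}(3), because $Y$ is normal.

(3) By (Q1) and (Q2), $X_{\mathrm{cl}}$ is the smallest invariant analytic subset of $X$ that maps onto $Y$, and $Y=X_{\mathrm{cl}}\hq G$. One of its $G$-irreducible components maps onto $Y$, so $X_{\mathrm{cl}}$ is $G$-irreducible. By minimality, some closed orbit is not contained in the singular locus of $X_{\mathrm{cl}}$. That orbit consists of smooth points of $X_{\mathrm{cl}}$, and Theorem~\ref{thm:main}(3) applies.
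\end{proof}

\begin{cor}\label{cor:alg}
Let $X$ be a $G$-irreducible complex algebraic $G$-variety with good quotient $\pi\colon X\to Y$. Then Theorem~\ref{thm:main} holds for the algebraic sheaves $\sR^q_Y$ and $(\pi_*\sR^q_X)^G$, with the left inverses in \textup{(1)} existing over every affine open subset of $Y$. In particular, $\sR^q_X=0$ implies $\sR^q_Y=0$ for each single $q$.
\end{cor}

\begin{proof}
We may assume that $Y$ is affine and that $X$ is closed in a $G$-module $V$. The map $\pi^{\mathrm{an}}$ is an analytic Hilbert quotient \cite{Snow}, and the sheaves $\sR^q$ commute with analytification. For a coherent algebraic $G$-sheaf $\sF$, consider the natural map
\[
\bigl((\pi_*\sF)^G\bigr)^{\mathrm{an}}\to(\pi^{\mathrm{an}}_*\sF^{\mathrm{an}})^G .
\]
Write $\sF$ as a quotient of $V'\otimes\sO_V$ for a $G$-module $V'$. Then Cartan's Theorem B, averaging over $K$, and (Q5) show that the map is surjective. Algebraic sections of $\sF/\mathfrak m_y^k\sF$ inject into analytic ones. So the kernel at $y\in Y$ is contained in $\mathfrak m_y^k$ times the stalk for every $k$, and it vanishes by Krull's theorem.

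Finally, injectivity, surjectivity, torsion-freeness and the splitting of maps of stalks can all be tested after analytification, by faithful flatness. On an affine variety, an injection of coherent sheaves that splits on all stalks is split.
\end{proof}

\subsection{Compact groups: proof of Theorem~\ref{thm:K}}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
We may assume that $X$ is Stein. Let $X\subset X^\C$ be as in Section~\ref{sect:K}, with quotient $\pi^\C\colon X^\C\to X\hq K$. The set $N=\supp\sR^q_{X^\C}$ is $K^\C$-invariant, and $N\cap X=\supp\sR^q_X$. As every $K^\C$-orbit meets $X$, we have $\pi^\C(N)=\pi(\supp\sR^q_X)$. Now apply Corollary~\ref{cor:main}(1) to $X^\C$.
\end{proof}

\section{Direct summands: proof of Theorem~\ref{thm:counter}}

Fix $q\geq2$, and write $x=(x_0,\dots,x_q)$, $u=(u_0,\dots,u_q)$ and $x\cdot u=\sum x_ju_j$. The idea is to impose an equation $s=x\cdot u$ that kills a cohomology class, but only up to an error term. The error term is large enough to preserve the splitting of rings, yet the class still dies on a resolution. The construction was suggested by P.~Roberts' example \cite{PRoberts} and by the Brian\c con--Skoda property of resolutions studied in \cite{EMRS}. Neither is used in the proof.

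\subsection{A split non-reduced extension}

\begin{lemma}\label{lem:sl2}
Let $F\in\C[x]$ be a quartic form, and let $C_1=\C[x,s]/(s^2-F)$. There is a $C_1$-linear map $\varphi\colon C_1[u]/(s-x\cdot u)^2\to C_1$ with $\varphi(1)=1$.
\end{lemma}

\begin{proof}
Encode a $C_1$-linear map $\varphi\colon C_1[u]\to C_1$ by the series $\Phi=\sum_\alpha\varphi(u^\alpha)\,y^\alpha/\alpha!$ in new variables $y_0,\dots,y_q$. Put $D=\sum x_j\,\partial/\partial y_j$. We need a series with constant term $1$ and $(s-D)^2\Phi=0$.

The operators $D$ and $\sum y_j\,\partial/\partial x_j$ generate an action of $\mathfrak{sl}_2$ on $\C[x,y]$. It preserves the total degree, and polynomials of bidegree $(a,b)$ in $(x,y)$ have weight $a-b$. By the representation theory of $\mathfrak{sl}_2$, the map $D^2$ from bidegree $(a,b)$ to bidegree $(a+2,b-2)$ is surjective whenever $a-b\geq-2$.

Put $P_0=1$ and $P_1=0$. We can then choose polynomials $P_j$ recursively, of bidegree $(j,j)$ for even $j$ and $(j-2,j)$ for odd $j$, such that
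\[
D^2P_{j+2}=\begin{cases}F\cdot(2DP_{j+1}-P_j)&\text{for even }j,\\ 2DP_{j+1}-FP_j&\text{for odd }j.\end{cases}
\]
The series $\Phi=\sum_{j\text{ even}}P_j+s\sum_{j\text{ odd}}P_j$ has the required properties.
\end{proof}

\subsection{A covering of projective space}

Put $l=2q+6$. Let $F_1,F_2\in\C[x]$ be general forms of degrees $4$ and $2l$, and let $F_3=x_0^4-x_1^4$. Consider the graded ring
\[
C=\C[x,s_1,s_2,s_3]/(s_1^2-F_1,\ s_2^2-F_2,\ s_3^2-F_3),
\]
where $s_1,s_2,s_3$ have degrees $2,l,2$. The group $\Gamma=(\Z/2)^3$ acts by changing the signs of the $s_j$. Let $S=\Proj C$, a finite cover of $\PP^q$. On any space over $\PP^q$ we write $\sO(d)$ for the pull-back of $\sO_{\PP^q}(d)$. The direct image of $\sO_S$ on $\PP^q$ is a sum of line bundles, and $q\geq2$. Therefore
\begin{equation}\label{eq:S}
H^0(S,\sO(d))=C_d,\qquad H^1(S,\sO(d))=0\qquad\text{for all }d,
\end{equation}
where $C_d$ here denotes the part of degree $d$.

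Let $T\to\PP^q$ be the blow-up of $\Lambda=\{x_0=x_1=0\}$, with exceptional divisor $E$. Consider the pull-backs to $T$ of $\{F_1=0\}$ and $\{F_2=0\}$, and the strict transform of $\{F_3=0\}$. These three divisors are smooth, and by Bertini's theorem their sum has simple normal crossings. Their line bundles are the squares of $\sO(2)$, $\sO(l)$ and $\sO(2)(-2E)$. Let $\nu\colon\widetilde S\to T$ be the fibre product of the three associated double covers. Then $\widetilde S$ is smooth and connected, and there is an equivariant map $\widetilde S\to S$ that is an isomorphism over $\PP^q\setminus\Lambda$. So $S$ is irreducible, Cohen--Macaulay and smooth in codimension one. Hence $S$ is normal, and $\widetilde S$ is a resolution of it.

For $\epsilon\in\{0,1\}^3$, let $\sO(d;\epsilon)$ be the bundle $\sO(d)$ on $S$ or $\widetilde S$, with its natural linearisation twisted by the character of $s_1^{\epsilon_1}s_2^{\epsilon_2}s_3^{\epsilon_3}$. By construction,
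\begin{equation}\label{eq:inv}
\bigl(\nu_*\sO(d;\epsilon)\bigr)^\Gamma=\sO_T(d-2\epsilon_1-l\epsilon_2-2\epsilon_3)(2\epsilon_3E).
\end{equation}
The bundle $\sO_T(d)$ has the same cohomology as $\sO_{\PP^q}(d)$. For the other bundles in \eqref{eq:inv} we have the following.

\begin{lemma}\label{lem:T}
All cohomology groups of $\sO_T(-q-1)(2E)$ vanish. If $d\geq0$, then $H^j(T,\sO_T(d)(2E))=0$ for $j\geq2$.
\end{lemma}

\begin{proof}
We have $E=\PP^{q-2}\times\PP^1$ and $\sO_T(E)|_E=\sO(1,-1)$, and the canonical bundle of $T$ is $\sO_T(-q-1)(E)$. So the first bundle is Serre dual to $\sO_T(-E)$. This has no cohomology, since $H^*(T,\sO_T)\to H^*(E,\sO_E)$ is bijective. The second bundle has a filtration with quotients $\sO_T(d)$, $\sO_E(d+1,-1)$ and $\sO_E(d+2,-2)$. None of these has cohomology in degrees $j\geq2$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
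On $S$ consider the equivariant bundles
\[
I=\sO(q+5;0,1,0),\qquad L=\sO(q+7;1,1,0),\qquad L'=\sO(q+7;0,1,1),
\]
and put $\sW=L\oplus I(1)^{\oplus(q+1)}\oplus L'$. The equivariant map $(s_1,-x,-s_3)\colon I\to\sW$ vanishes nowhere. Its cokernel $\sF$ is a vector bundle, which is ample because $\sW$ is. We use the same letters for the pull-backs to $\widetilde S$. For $k\geq1$ there are exact sequences
\begin{equation}\label{eq:sym}
0\to I\otimes\Sym^{k-1}\sW\to\Sym^k\sW\to\Sym^k\sF\to0 .
\end{equation}
The map $L\to\sF$ induces a ring homomorphism
\[
A:=\bigoplus_{k\geq0}H^0(S,L^k)^\Gamma\longrightarrow B:=\bigoplus_{k\geq0}H^0(S,\Sym^k\sF)^\Gamma .
\]
Since $S$ is normal and the bundles are ample, $A$ and $B$ are normal finitely generated domains.

\emph{Step 1: the higher direct images.}
By ampleness, the map $(\Spec_{\widetilde S}\Sym\sF)/\Gamma\to\Spec B$ is proper and birational. Its source has finite quotient singularities, which are rational. The same applies to $L$ and $A$. Therefore
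\[
H^0\bigl(\sR^j_{\Spec A}\bigr)=\bigoplus_{k\geq0}H^j(\widetilde S,L^k)^\Gamma,\qquad H^0\bigl(\sR^j_{\Spec B}\bigr)=\bigoplus_{k\geq0}H^j(\widetilde S,\Sym^k\sF)^\Gamma .
\]
By \eqref{eq:inv}, the invariant direct images on $T$ of $I$, $L$, $I(1)$ and $L'$ are
\[
\sO_T(-q-1),\qquad\sO_T(-q-1),\qquad\sO_T(-q),\qquad\sO_T(-q-1)(2E).
\]
In particular $H^q(\widetilde S,L)^\Gamma=\C$, so $\sR^q_{\Spec A}\neq0$.

Now let $j\geq2$. We show that $H^j(\widetilde S,\Sym^k\sF)^\Gamma=0$ for all $k$. For $k=0$ this group is $H^j(T,\sO_T)=0$.

For $k=1$, note that $s_1\colon I\to L$ induces an isomorphism of invariant direct images. Hence
\[
(\nu_*\sF)^\Gamma\cong\sO_T(-q)^{\oplus(q+1)}\oplus\sO_T(-q-1)(2E),
\]
which has no cohomology by Lemma~\ref{lem:T}.

For $k\geq2$, the first two terms of \eqref{eq:sym} are sums of bundles $\sO(d;\epsilon)$ with $d\geq2(q+5)=l+4$. By \eqref{eq:inv} and Lemma~\ref{lem:T}, they have no invariant cohomology in degrees $\geq2$. The same then holds for $\Sym^k\sF$. Thus $\sR^j_{\Spec B}=0$ for all $j\geq2$.

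\emph{Step 2: the splitting.}
Mark the summands of $\sW$ by variables $t,u_0,\dots,u_q,w$. By \eqref{eq:S} and \eqref{eq:sym}, a section of $\Sym^k\sF$ on $S$ is represented by a form of degree $k$ in these variables with coefficients in $C$. This form is unique up to a multiple of $s_1t-x\cdot u-s_3w$. Setting $t=1$ gives a ring homomorphism
\[
B\to Q:=C[u,w]/(P-s_3w),\qquad\text{where }P=s_1-x\cdot u .
\]

Let $C'\subset C$ be the subring generated by $x,s_1,s_2$. It is graded by $\Z\times(\Z/2)^2$. The ring $A$ is the sum of the homogeneous components of $C'$ whose degrees lie in the subgroup generated by $(q+7;1,1)$. Hence there is an $A$-linear retraction $C'\to A$. Moreover, the composition $A\to B\to Q$ equals $A\subset C'\to Q$. It therefore suffices to find a $C'$-linear map $Q\to C'$ that sends $1$ to $1$.

The ring $C[u,w]$ is a free $C'[u]$-module with basis $s_3^aw^b$, where $a\in\{0,1\}$ and $b\geq0$. Define a $C'[u]$-linear map
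\[
\psi\colon C[u,w]\to C'[u]/(P^2)
\]
by $\psi(1)=1$, $\psi(s_3w)=P$, and $\psi=0$ on the other basis elements. The value of $\psi$ on $(P-s_3w)s_3^aw^b$ is $P-P=0$ for $(a,b)=(0,0)$. It is $P^2-F_3\psi(w^2)=0$ for $(a,b)=(1,1)$. In all other cases both terms vanish. So $\psi$ factors through $Q$.

Finally, Lemma~\ref{lem:sl2} with $s=s_1$ and $F=F_1$ gives, after extension of scalars, a $C'$-linear map $C'[u]/(P^2)\to C'$ that sends $1$ to $1$. Composing it with $\psi$ gives the required map. Hence $A\to B$ is injective and split.
\end{proof}

\end{document}
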